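\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shV}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Syz}{\operatorname{Syz}}
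\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}}

\begin{document}

\title[Frobenius periodicity on Fermat curves in $\PP^n$]
{A classification of Frobenius periodic syzygy bundles on Fermat curves in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the bundle $\Syz(X_0^{a_0},\ldots,X_n^{a_n})$ on a generalized Fermat curve $C\subset\PP^n$ of exponent $d$ is Frobenius periodic up to a twist. The rank $n$, the exponents $a_i$, the coefficients of $C$ and the characteristic $p\nmid d$ are arbitrary. In particular, for $d\geq2$ the Frobenius pull-back of $\Omega_{\PP^n}|_C$ is a twist of this bundle if $p\equiv1\bmod nd$, and a twist of its dual if $p\equiv-1\bmod nd$. We also compute the resulting Hilbert-Kunz functions and representations of the \'etale fundamental group.
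\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $F$ is the absolute Frobenius. A vector bundle $\shE$ on a smooth curve $C\subset\PP^n_K$ has an \emph{$(s,t)$-Frobenius periodicity up to a twist}, where $0\leq s<t$, if $F^{t*}\shE\cong(F^{s*}\shE)(m)$ for some $m\in\ZZ$. If such $s$ and $t$ exist, we call $\shE$ \emph{periodic}. Periodic bundles are strongly semistable, and by Lange and Stuhler \cite{LS} a bundle with $F^{t*}\shE\cong\shE$ comes from a representation of the \'etale fundamental group.

Brenner and Kaid \cite[Theorem 3.4]{BK} proved that $\Omega_{\PP^2}|_C$ has a $(0,1)$-periodicity up to a twist on the plane Fermat curve of degree $d\geq 2$ if $p\equiv-1\bmod 2d$. Brinkmann and Kaid \cite{BrK} added the case $p\equiv1\bmod2d$ and described the Frobenius pull-backs of all the bundles $\Syz(X^a,Y^a,Z^a)$ on these curves, using the resolutions of Kustin, Rahmati and Vraciu \cite{KRV}. Trivedi \cite{Tr} studied the strong semistability of the same bundles on plane trinomial curves. These results concern rank two, and they rest on the Hilbert-Kunz computations of Han and Monsky \cite{Han,Mo}. In higher rank, Benoist \cite{Be} found a periodicity for one syzygy bundle of rank four on a curve of genus two.

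In this paper we treat every rank. We consider the \emph{generalized Fermat curves}
$$C=V_+(X_i^d-X_0^d-\lambda_iX_1^d:\ i=2,\ldots,n)\subset\PP^n,$$
where $p\nmid d$ and the $\lambda_i\in K^\times$ are distinct. Theorem \ref{main} decides, for every such curve and all exponents, whether $\Syz(X_0^{a_0},\ldots,X_n^{a_n})$ is periodic. Strong semistability turns out to be a numerical condition which does not involve the $\lambda_i$. It is equivalent to periodicity unless $pnd$ divides $\sum a_i$. In that case there is one further condition, on the Frobenius action on $H^1(C,\O_C)$, and Example \ref{transcendental} shows that it cannot be omitted.

For the cotangent bundle we list all periodic cases, and we find all pull-backs and the exact period whenever there is a $(0,t)$-periodicity (Theorem \ref{cotangent}). The simplest instances, for $d\geq2$, are
$$F^*(\Omega_{\PP^n}|_C)\cong
\begin{cases}
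\Omega_{\PP^n}|_C\bigl(-\frac{(n+1)(p-1)}{n}\bigr)&\text{if }p\equiv1\bmod nd,\\[1mm]
T_{\PP^n}|_C\bigl(-\frac{(n+1)(p+1)}{n}\bigr)&\text{if }p\equiv-1\bmod nd.
\end{cases}$$
For $n=2$ the second line is the theorem of Brenner and Kaid. In the last two sections we compute the Hilbert-Kunz functions and write down the associated representations. For $n=2$ these representations were asked for in \cite[Remark 5.2]{BK}, and St\"abler \cite{St} computed a trivializing cover when $2d=p+1$.

The proof uses no Hilbert-Kunz theory. We allow rational exponents, which amounts to working with parabolic bundles on $\PP^1$, divide the exponents by a large power of $p$, and reduce them again after each Frobenius pull-back. In this way only binary forms of degree less than $p$ occur, and for these a classical maximal rank property holds. Benoist \cite{Be} likewise replaces the results of Han and Monsky by a Lefschetz property. Our inequalities on fractional parts are those which make the hypergeometric Hermitian forms of Deligne and Mostow \cite{DM} definite. Periodicity in large characteristic for rigid connections and for connections of geometric origin is studied in \cite{EG,KS}. We do not use these results; our classification includes small primes and strictly semistable bundles.

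\section{A lemma on powers of linear forms}

Let $S=K[U,V]$ and let $\ell_0,\ldots,\ell_n\in S_1$ be pairwise linearly independent, with zeros $P_0,\ldots,P_n\in\PP^1$. For $n\geq2$ and $p\nmid d$ put
$$R=S[X_0,\ldots,X_n]/(X_0^d-\ell_0,\ldots,X_n^d-\ell_n),\qquad C=\Proj R,$$
with $\deg X_i=1$. Eliminating $U,V$ and rescaling the $X_i$ gives the curves of the introduction. They are smooth complete intersections of degree $d^{n-1}$, with $\omega_C=\O_C((n-1)d-n-1)$. The map $C\to\PP^1$ is Galois with group $\Gamma=\mu_d^{n+1}/\mu_d$, and $P_i$ pulls back to $d\cdot V_+(X_i)$. We fix a point $H\in\PP^1$ and write twists coming from $\PP^1$ as $(kH)$. Thus $\O(H)$ pulls back to $\O_C(d)$.

For a vector $\alpha$ we denote by $|\alpha|$ the sum of its entries. Roundings and the fractional part $\{\alpha\}$ are taken entrywise. We write $\one=(1,\ldots,1)$, and $\be_j$ for the unit vectors.

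A \emph{cover} is a finite, possibly inseparable, morphism $\nu:Y\to\PP^1$ from a smooth connected curve. A $\QQ$-divisor $D$ on $\PP^1$ \emph{lives on} $Y$ if $\nu^*D$ is integral, and then $\O(D)$ means $\O_Y(\nu^*D)$. We omit pull-backs from the notation and divide all degrees by $\deg\nu$. For $\alpha\in\QQ_{\geq0}^{n+1}$ we define, on any cover on which $\sum\alpha_iP_i$ lives,
$$\shE_\alpha=\ker\Bigl(\bigoplus_{i=0}^n\O(-\alpha_iP_i)\stackrel{\rm sum}{\lto}\O\Bigr).$$
This bundle has rank $n$ and degree $-|\alpha|$, and $F^*\shE_\alpha=\shE_{p\alpha}$. On $C$ we have $\shE_{a/d}=\Syz(X_0^{a_0},\ldots,X_n^{a_n})$. The definition also applies to every non-empty subfamily of the $\ell_i$; a single form gives the zero bundle.

The generic fiber of each bundle below has the form $W\otimes_{K(\PP^1)}K(Y)$ for an evident $K(\PP^1)$-vector space $W$. A morphism or a subbundle is \emph{defined over $\PP^1$} if it comes from a linear map or a subspace of these spaces. We write $\simeq$ for an isomorphism defined over $\PP^1$. Such isomorphisms are preserved by $F^*$ and by duality. Any two covers are dominated by a third, so by faithful flatness \emph{an isomorphism $\simeq$ holds on every cover on which both sides live}. On $C$ it is $\Gamma$-equivariant. Strong semistability is also independent of the cover, since it is preserved and reflected by finite pull-backs.

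For $b\in\NN^{n+1}$ the bundle $\shE_b$ lives on $\PP^1$, and we always take its cohomology there. A section of $\shE_b(mH)$ is a tuple of forms $f_i\in S_m$ with $\ell_i^{b_i}\mid f_i$ and $\sum f_i=0$. The next lemma is classical in characteristic zero (see for instance \cite{GS}).

\begin{lemma}\label{interpolation}
Let $n\geq0$, $b\in\NN^{n+1}$, and let $k$ be an integer with $\max b_i\leq k\leq p$. Then
$$h^0(\shE_b((k-1)H))=\max(0,nk-|b|).$$
If $|b|\leq nk$, then $H^1(\shE_b((k-1)H))=0$ and $S_{k-1}\subset(\ell_0^{b_0},\ldots,\ell_n^{b_n})$. If $|b|=nk$, then $\shE_b(kH)$ is trivial.
\end{lemma}

\begin{proof}
We may assume $m=k-1\geq0$. The apolarity pairing on $S_m$ is given by $\langle U^jV^{m-j},U^{m-j}V^j\rangle=(-1)^jj!(m-j)!$, all other pairs of monomials being orthogonal. It is $SL_2$-invariant, and it is perfect because $m<p$. The orthogonal space of $\ell_i^{b_i}S_{m-b_i}$ consists of the multiples of $\ell_i^{k-b_i}$, as one checks for $\ell_i=U$. Hence the orthogonal space of the image of
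$$\bigoplus_i\ell_i^{b_i}S_{m-b_i}\lto S_m$$
consists of the multiples of $\prod\ell_i^{k-b_i}$. It has dimension $\max(0,k-\sum(k-b_i))$, so the map has maximal rank. All assertions follow, since $\chi(\shE_b((k-1)H))=nk-|b|$.
\end{proof}

Let $\shV$ be a bundle on $\PP^1$ with a non-zero linear form $\phi_i$ on its fiber at each $P_i$. For rational $\beta\in[0,1]^{n+1}$ these forms define, on a suitable cover, the bundle
$$\shV\langle\beta\rangle=\ker\Bigl(\shV\lto\bigoplus_i\O/\O(-\beta_iP_i)\Bigr).$$
Let $n\geq1$. Near $P_i$, omitting one coordinate $f_j$ with $j\neq i$ identifies $\shE_\alpha$ with $\O(-\alpha_iP_i)\oplus\O^{n-1}$, simultaneously for all $\alpha$. The projections onto the first summand give linear forms $\phi_i$ for $\shE_b$, for $\shE_b^\vee$ and for their twists. With these forms,
\begin{equation}\label{modification}
\shE_b\langle\beta\rangle=\shE_{b+\beta},\qquad\text{and}\qquad
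\shE_b^\vee\langle\beta\rangle=\shE_{b-\beta}^\vee\ \text{ if all }b_i\geq1.
\end{equation}

\begin{lemma}\label{frame}
Suppose that $\shV$ is trivial of rank $n\geq1$ and that $H^0(\PP^1,\shV\langle\one-\be_j\rangle)=0$ for all $j$. Then $\shV\langle\beta\rangle\simeq\shE_\beta$.
\end{lemma}

\begin{proof}
The hypothesis says that any $n$ of the forms $\phi_i$ are linearly independent on $H^0(\shV)$. After rescaling them we have $\sum\phi_i=0$. Then $(\phi_0,\ldots,\phi_n)$ identifies $\shV$ with $\shE_0$, compatibly with the linear forms.
\end{proof}

\section{Reduction of the exponents}

To $\alpha\in\QQ_{\geq0}^{n+1}$ we attach $\sigma=|\alpha|/n$ and $\gamma=\sigma\one-\alpha$. Then $\shE_\alpha$ has slope $-\sigma$, and $|\gamma|=\sigma$, so $\gamma$ determines $\alpha$. We call a vector $\gamma\in\QQ^{n+1}$ \emph{admissible} if
$$\sum_i\gamma_i\in\ZZ\qquad\text{or}\qquad\sum_i\{\gamma_i\}<1\qquad\text{or}\qquad\sum_i\{-\gamma_i\}<1.$$
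This property depends only on $\pm\gamma$ modulo $\ZZ^{n+1}$.

\begin{lemma}\label{necessary}
If $\shE_\alpha$ is semistable on some cover, then $\gamma\geq0$ and $\gamma$ is admissible.
\end{lemma}

\begin{proof}
The projection $\shE_\alpha\to\O(-\alpha_iP_i)$ is non-zero, so $\alpha_i\leq\sigma$. For admissibility we may assume $\sigma=k+\theta$ with $k\in\NN$ and $0<\theta<1$. Put $b=\lfloor\alpha\rfloor$ and $\beta=\{\alpha\}$. For $c\in\NN^{n+1}$ the bundle $\shE_c$ is a sum of line bundles on $\PP^1$. One of them has degree $\geq-k$ if $|c|<n(k+1)$, and one has degree $\leq-k-1$ if $|c|>nk$. The inclusions $\shE_{b+\one}\subset\shE_\alpha\subset\shE_b$ therefore force $nk-1\leq|b|\leq nk$.

Suppose $|b|=nk$, so that $|\beta|=n\theta$. The inclusion $\shE_\alpha\subset\shE_{b+\be_j}((1-\beta_j)P_j)$ gives a non-zero map to a line bundle of degree $\leq-k-\beta_j$. Hence $\beta_j\leq\theta$ for all $j$. It follows that $\{\gamma_j\}=\theta-\beta_j$ and $|\{\gamma\}|=\theta<1$.

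Suppose $|b|=nk-1$, so that $|\beta|=n\theta+1$. The subsheaf $\shE_{b+\one-\be_j}(-\beta_jP_j)$ of $\shE_\alpha$ contains a line bundle of degree $\geq-k-\beta_j$. Hence $\beta_j\geq\theta$ for all $j$. It follows that $\{-\gamma_j\}=\beta_j-\theta$ and $|\{-\gamma\}|=1-\theta<1$.
\end{proof}

Line bundles may split off during the reduction, so we need a slightly larger class of bundles. Let $\gamma\in\QQ_{\geq0}^{n+1}$ and $\sigma=|\gamma|$, and let $I\subset\{0,\ldots,n\}$ be a non-empty set containing the support of $\gamma$. We put
$$\shR_I[\gamma]=\shE_{(\sigma-\gamma_i)_{i\in I}}\oplus\bigoplus_{j\notin I}\O(-\sigma P_j).$$
Then $F^*\shR_I[\gamma]=\shR_I[p\gamma]$, and $\shR_I[\gamma]=\shE_\alpha$ for $I=\{0,\ldots,n\}$.

\begin{lemma}\label{reduction}
Assume $0<\sigma<p$, and let $J$ be the support of $\gamma$.
\begin{enumerate}
\item If $|\{\gamma\}|<1$, then $\shR_I[\gamma]\simeq\shR_I[\{\gamma\}](-\lfloor\sigma\rfloor H)$.
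\item If $|\{-\gamma\}|<1$ or $\sigma\in\ZZ$, then $\shR_I[\gamma]\simeq\shR_J[\gamma]$.
\item If $|\{-\gamma\}|<1$, then $\shR_J[\gamma]\simeq\shR_J[\{-\gamma\}]^\vee(-\lceil\sigma\rceil H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (3) the claim is clear for the summands $\O(-\sigma P_j)$. In these two parts we may therefore pass to a subfamily and assume that the index set is $\{0,\ldots,n\}$ with $n\geq1$.

(1) We have $k:=\lfloor\sigma\rfloor=\sum\lfloor\gamma_i\rfloor<p$. Write $\alpha=b+\beta$ with $b_i=k-\lfloor\gamma_i\rfloor\in[0,k]$ and $\beta_i=\sum_{j\neq i}\{\gamma_j\}$. Then $|b|=nk$ and $|b+\one-\be_j|=n(k+1)$. By Lemma \ref{interpolation} the bundle $\shV=\shE_b(kH)$ is trivial, and $\shV\langle\one-\be_j\rangle=\shE_{b+\one-\be_j}(kH)$ has no non-zero sections. Lemma \ref{frame} and \eqref{modification} give $\shE_\alpha(kH)\simeq\shE_\beta$, as required.

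(3) Now all $\gamma_i$ are positive and $k:=\lceil\sigma\rceil=\sum\lceil\gamma_i\rceil\leq p$. Write $\alpha=b-\beta$ with $b_i=k-\lceil\gamma_i\rceil\in[1,k-1]$ and $\beta_i=\sum_{j\neq i}\{-\gamma_j\}$. Then $|b|=nk$ and $|b-\one+\be_j|=n(k-1)$. By Lemma \ref{interpolation} the bundle $\shV=\shE_b^\vee(-kH)$ is trivial, and $\shV\langle\one-\be_j\rangle\cong\O(-H)^n$. As before we obtain $\shE_\alpha^\vee(-kH)\simeq\shE_\beta$.

(2) Put $k=\lfloor\sigma\rfloor+1\leq p$ and $b_i=\lceil\sigma-\gamma_i\rceil\leq k$ for $i\in J$. If $\sigma\in\ZZ$, then $k-b_i>\gamma_i$. Otherwise $k=\sum\lceil\gamma_j\rceil$ and $k-b_i\geq\lceil\gamma_i\rceil$. In both cases $\sum_{i\in J}(k-b_i)\geq k$. Lemma \ref{interpolation}, applied to the subfamily $J$, shows that every $\ell_j^{k-1}$ lies in $(\ell_i^{b_i}:i\in J)$. Since $\sigma\geq k-1$, the inclusion $\O(-\sigma P_j)\subset\O$ factors through $\bigoplus_{i\in J}\O(-(\sigma-\gamma_i)P_i)$. These factorizations split the projection
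$$\shE_{(\sigma-\gamma_i)_{i\in I}}\lto\bigoplus_{j\in I\setminus J}\O(-\sigma P_j),$$
whose kernel is $\shE_{(\sigma-\gamma_i)_{i\in J}}$.
\end{proof}

It remains to treat integral $\sigma$. Let $D$ be a $\QQ$-divisor of degree $0$ on $\PP^1$. We say that a bundle $\shG$ is \emph{of type $D$} if it has subbundles $\shG_1\subset\shG_2\subset\shG$ with the following properties, all data being defined over $\PP^1$.
\begin{itemize}
\item $\shG_1\simeq\O^u$, $\shG_2/\shG_1\simeq\O(D)$ and $\shG/\shG_2\simeq\O^v$ for some $u,v\geq0$.
\item The extensions $\shG/\shG_1$ and $\shG_2^\vee$ are the push-outs, along $\O(\lfloor\pm D\rfloor)\subset\O(\pm D)$, of extensions $\shQ^+$ and $\shQ^-$ of trivial bundles by $\O(\lfloor\pm D\rfloor)$ on $\PP^1$ with $H^1(\PP^1,\shQ^\pm)=0$.
\end{itemize}
The last vanishing means that the components of the extension class of $\shQ^\pm$ span $H^1(\PP^1,\O(\lfloor\pm D\rfloor))$. The dual of $\shG$ is of type $-D$. Adding trivial summands preserves the type, and $D$ matters only modulo integral divisors of degree $0$.

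\begin{lemma}\label{integral}
If $\sigma\in\{1,\ldots,p-1\}$, then $\shG=\shR_I[\gamma](\sigma H)$ is of type $D=\sum\gamma_iP_i-\sigma H$.
\end{lemma}

\begin{proof}
If $\gamma$ is integral, then $\shG$ is trivial by Lemma \ref{reduction}(1), and the claim holds. Otherwise, by Lemma \ref{reduction}(2), we may pass to a subfamily and assume that $n\geq1$, all $\gamma_i>0$, and $\shG=\shE_\alpha(\sigma H)$. Put $b=\lfloor\alpha\rfloor$ and $w=n\sigma-|b|=|\{\alpha\}|$. Then $b_i\leq\sigma-1$ and $1\leq w\leq n$. Consider
$$\shA:=\shE_{b+\one}(\sigma H)\ \subset\ \shG\ \subset\ \shB:=\shE_b(\sigma H).$$
Lemma \ref{interpolation} gives $H^0(\shB(-2H))=0=H^1(\shB(-H))$. Hence $\shB\cong\shN\oplus\O^{n-w}$ with $\shN=\O(H)^w$. The same lemma gives $h^0(\shE_{b+\be_i}((\sigma-1)H))=w-1$, so no $\phi_i$ vanishes on $\shN$. Consequently $\shA$ and $\shG$ both map onto $\shB/\shN=\O^{n-w}$. We put $\shG_2=\shG\cap\shN$.

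Again by Lemma \ref{interpolation}, we have $H^1(\shA)=0$, and $M=H^0(\shA)$ has dimension $w-1$. Let $0\neq f=(f_i)\in M$. The partial derivatives $\partial_Uf$ and $\partial_Vf$ are sections of $\shB(-H)$, hence of $\shN(-H)$. Since $p\nmid\sigma$, Euler's formula $\sigma f=U\partial_Uf+V\partial_Vf$ shows that $f$ is a section of $\shN$. Moreover the $f_i$ have no common linear factor. Indeed, dividing by it would give a non-zero section of some $\shE_{b+\one-\be_j}((\sigma-1)H)$, whereas this bundle has $h^0=\max(0,w-n)=0$. Thus $\shG_1=M\otimes\O$ is a subbundle of $\shA$, of $\shG_2$ and of $\shN$. The quotient $\shG_2/\shG_1$ has rank one, so it is $\det\shG\simeq\O(D)$.

Finally, $\shA/\shG_1\subset\shG/\shG_1$ and $\shN^\vee\subset\shG_2^\vee$ are bundles on $\PP^1$ with vanishing $H^1$. They map onto the trivial bundles $\shG/\shG_2$ and $\shG_1^\vee$. The kernels are line bundles on $\PP^1$ which embed in $\O(D)$ and $\O(-D)$ by maps defined over $\PP^1$, and therefore they embed in $\O(\lfloor D\rfloor)$ and $\O(\lfloor-D\rfloor)$. Pushing out along these embeddings gives $\shQ^+$ and $\shQ^-$.
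\end{proof}

\section{The classification of periodicities up to a twist}

Let $n\geq2$ and $a\in\NN_+^{n+1}$. We put
$$\shS=\Syz(X_0^{a_0},\ldots,X_n^{a_n}),\qquad\alpha=\frac ad,\qquad\sigma=\frac{a_0+\cdots+a_n}{nd},\qquad\gamma_i=\sigma-\frac{a_i}d.$$
If $\sigma\in\ZZ[1/p]$, we need some more notation. Let $e_0\in\ZZ$ be minimal with $p^{e_0}\sigma\in\ZZ$, let $h=\max(0,-e_0)$, and put $D=p^{e_0}(\sum\gamma_iP_i-\sigma H)$. The divisor $p^hD$ lives on $C$. Its line bundle is trivial there, because it has degree $0$ and $\O(P_i/d)\cong\O_C(1)$. We denote by $V^\pm\subset H^1(C,\O_C)$ the images of the maps
$$F^h:\ H^1(\PP^1,\O(\lfloor\pm D\rfloor))\lto H^1(C,\O(\pm p^hD))\cong H^1(C,\O_C).$$

\begin{theorem}\label{main}
The bundle $\shS$ is strongly semistable on $C$ if and only if
\begin{equation}\tag{$*$}
\gamma\geq0\quad\text{and}\quad p^e\gamma\text{ is admissible for all }e\in\ZZ.
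\end{equation}
If $\sigma\notin p\ZZ$, or if the $\ell_i$ are defined over a finite field, then $\shS$ is periodic if and only if $(*)$ holds. If $\sigma\in p\ZZ$, then $\shS$ is periodic if and only if $(*)$ holds and the subspaces $V^+$ and $V^-$ have finite orbits under the Frobenius of $H^1(C,\O_C)$.
\end{theorem}

Condition $(*)$ is a finite test: $p^e\gamma$ is admissible as soon as $\gamma\geq0$ and $p^e\sigma<1$, and for $e\geq0$ only $p^e$ modulo $nd$ matters. For $n=2$ the first assertion is a form of the results of Han and Monsky \cite{Han,Mo}.

\begin{proof}
We first show that $(*)$ is necessary, and then compute the pull-backs.

\step1 A periodic bundle is strongly semistable, since $\mu_{\max}-\mu$ is bounded on its Frobenius pull-backs and is multiplied by at least $p$ at each step. If $\shS=\shE_\alpha$ is strongly semistable, then every $\shE_{p^e\alpha}$, $e\in\ZZ$, is semistable on a suitable cover. So $(*)$ follows from Lemma \ref{necessary}. From now on we assume $(*)$.

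\step2 Let $e\in\ZZ$ with $p^e\sigma\notin\ZZ$. We show that there are a sign $\varepsilon$, a set $I$ and an integer $k$ such that
\begin{equation}\label{normalform}
\shE_{p^e\alpha}\simeq\shR_I[\delta]^\varepsilon(kH),\qquad\delta=\{\varepsilon p^e\gamma\},\qquad0<|\delta|<1.
\end{equation}
Here the exponent $-1$ denotes the dual.

If $p^e\sigma<1$, we take $\varepsilon=1$, $I=\{0,\ldots,n\}$ and $k=0$. Suppose that \eqref{normalform} holds for $e$. Then
\begin{equation}\label{nextstep}
\shE_{p^{e+1}\alpha}\simeq\shR_I[p\delta]^\varepsilon(pkH).
\end{equation}
The vector $p\delta$ is congruent to $\varepsilon p^{e+1}\gamma$ modulo $\ZZ^{n+1}$. Hence it is admissible, and $0<|p\delta|<p$. If $p^{e+1}\sigma\notin\ZZ$, then either part (1), or parts (2) and (3), of Lemma \ref{reduction} apply to $p\delta$. They give \eqref{normalform} for $e+1$.

\step3 Suppose $\sigma\notin\ZZ[1/p]$. Then \eqref{normalform} holds for all $e$. For $e\geq0$ the entries of $\delta$ lie in $\frac1{nd}\ZZ\cap[0,1)$, so only finitely many triples $(\varepsilon,I,\delta)$ occur. Hence $\shE_{p^t\alpha}\simeq\shE_{p^s\alpha}(kH)$ for some $t>s\geq0$ and $k\in\ZZ$. Both sides live on $C$. Thus $\shS$ is periodic, and the theorem is proved in this case.

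\step4 For the rest of the proof let $\sigma\in\ZZ[1/p]$. By \eqref{nextstep} for $e=e_0-1$ and Lemma \ref{integral}, the bundle $\shE_{p^{e_0}\alpha}(p^{e_0}\sigma H)$ is of type $D$. It is an iterated extension of line bundles of degree $0$, so $\shS$ is strongly semistable.

For $j\geq0$ let $\shG^{(j)}$ be the pull-back of this bundle under $F^{h+j}$. It lives on $C$ and is the twist of degree $0$ of $F^{(e_0+h+j)*}\shS$. It has a $\Gamma$-equivariant filtration with quotients $\O^u$, $\shM_j=\O(p^{h+j}D)$ and $\O^v$. Here $\shM_j$ is $\O_C$ with the action twisted by one of the finitely many characters of $\Gamma$. The components of the two extension classes lie in the eigenspaces $H^1(C,\shM_j^{\pm1})^\Gamma$ of $H^1(C,\O_C)$. By the definition of type $D$, they span $F^j(V^\pm)$.

\step5 We show that $\shS$ is periodic if and only if $V^+$ and $V^-$ have finite orbits.

Periodicity means that the $\shG^{(j)}$ fall into finitely many isomorphism classes. We may count equivariant classes instead. Indeed, each $\Gamma$-structure on a bundle $\shG$ is a direct summand of the induced $\Gamma$-bundle $\bigoplus_{g\in\Gamma}g^*\shG$, so there are only finitely many by the Krull-Schmidt theorem. It therefore suffices to prove the following. For a $\Gamma$-bundle $\shG$ with a filtration $\shG_1\subset\shG_2\subset\shG$ whose quotients $\O^u,\shM,\O^v$ are fixed, the isomorphism class of $\shG$ and the pair of spans determine each other.

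We have $H^1(C,\O_C)^\Gamma=H^1(\PP^1,\O)=0$, so $H^1(C,\shG_2)^\Gamma\to H^1(C,\shM)^\Gamma$ is bijective. Hence $\shG$ is determined by the extensions $\shG_2$ and $\shG/\shG_1$. Up to changes of basis in $\O^u$ and $\O^v$, these are determined by the two spans.

Conversely, if $\shM$ is equivariantly trivial, both spans are zero. Otherwise write $\shG/\shG_1=\shQ\oplus\O^c$, where $\shQ$ is the extension given by a basis of the first span. Then $\shQ$ has no non-zero invariant sections, and the invariant sections of $\shG/\shG_1$ lift to $\shG$. So $\shQ$ is the quotient of $\shG$ by the subsheaf generated by its invariant sections. Up to a scalar there is just one non-zero equivariant map $\shM\to\shQ$, and the first span is the kernel of $H^1(C,\shM)^\Gamma\to H^1(C,\shQ)^\Gamma$. The second span is recovered from $\shG^\vee$ in the same way.

\step6 If $\sigma\notin p\ZZ$, then $h=0$ and $V^\pm=H^1(C,\O(\pm D))^\Gamma$ are full eigenspaces of $\Gamma$. Choose $t\geq1$ with $p^t\equiv1\bmod d$. Then $F^t(V^\pm)\subset V^\pm$, and the descending chains $F^{jt}(V^\pm)$ become stationary. If the $\ell_i$ are defined over a finite field, then so are all the subspaces $F^j(V^\pm)$. In both cases the orbits are finite.
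\end{proof}

\begin{example}\label{transcendental}
The condition on $V^\pm$ cannot be omitted. Let $p=3$, $d=2$, $n=6$ and $a=(10,9,9,11,11,11,11)$. Then $\sigma=6$ and $\gamma=\frac12(2,3,3,1,1,1,1)$. Since $3^e\sigma$ is an integer for $e\geq-1$ and less than $1$ for $e\leq-2$, condition $(*)$ holds. Take
$$\ell_0=U+\tau V,\qquad\ell_1=U,\qquad\ell_2=V,\qquad\ell_3\ell_4\ell_5\ell_6=U^4+V^4,$$
where $\tau^5+\tau\neq0$. We have $h=1$, $\lfloor D\rfloor=-2H$ and $\lfloor3D\rfloor=P_0+P_1+P_2-6H$. So $V^+$ is spanned by the \v Cech class
$$\frac{\ell_0\ell_1\ell_2}{(UV)^3}=\frac1{UV^2}+\frac\tau{U^2V}\in H^1(\PP^1,\O_{\PP^1}(-3)).$$
This eigenspace of $H^1(C,\O_C)$ comes from the quotient curve $y^2=UV(U^4+V^4)$, and Frobenius acts on it by $\xi\mapsto UV(U^4+V^4)\xi^3$. This map interchanges $1/UV^2$ and $1/U^2V$, so $F^2$ replaces $\tau$ by $\tau^9$. Hence $\shS$ is strongly semistable for all $\tau$, but periodic exactly when $\tau$ is algebraic over $\FF_3$.
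\end{example}

We now turn to the cotangent bundle. For $r>0$ put $\shS_r=\Syz(X_0^r,\ldots,X_n^r)$ and $\shS_{-r}=\shS_r^\vee$. For both signs of $r$ we have $\det\shS_r=\O_C(-(n+1)r)$. The following lemma will give the exact period; its first half is the Hilbert series argument used for $n=2$ in \cite{BrK}.

\begin{lemma}\label{distinct}
Let $0<|r|,|r'|<d$. Then $\shS_r$ is isomorphic to a twist of $\shS_{r'}$ if and only if $r=r'$, or $n=2$ and $r=-r'$.
\end{lemma}

\begin{proof}
For a bundle $\shG$ let $m$ be minimal with $c:=h^0(\shG(m))\neq0$. Let $0<r<d$. Then $A=R/(X_0^r,\ldots,X_n^r)$ equals $K[X_0,\ldots,X_n]/(X_0^r,\ldots,X_n^r)$, and so
$$(1-z)^{n+1}\sum_jh^0(\shS_r(j))z^j=((n+1)z^r-1)(1-z^d)^{n-1}+(1-z^r)^{n+1}.$$
According as $2r<d$, $2r=d$ or $2r>d$, the pair $(m,c)$ of $\shS_r$ is therefore
$$\textstyle\bigl(2r,\binom{n+1}2\bigr),\qquad\bigl(d,\binom{n+1}2+n-1\bigr),\qquad(d,n-1).$$
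The sequence $0\to\O_C\to\O_C(r)^{n+1}\to\shS_{-r}\to0$ and Serre duality give
$$h^0(\shS_{-r}(j))=(n+1)\dim R_{j+r}-\dim R_j+\dim A_{(n-1)d-n-1-j}.$$
According as $nr$ is less than, equal to or greater than $(n-1)d$, the pair of $\shS_{-r}$ is
$$(-r,n+1),\qquad(-r,n+2),\qquad((n-1)d-(n+1)r,1).$$
Now let $r$ have either sign. The numbers $c$ and $m-\frac{n+1}nr$ depend only on $\shS_r$ up to a twist. For $n\geq3$ the six values of $c$ are distinct, and in each of the six cases the second number determines $r$. For $n=2$ we have $\shS_{-r}\cong\shS_r(3r)$, and the same argument applies to the first three cases.
\end{proof}

\begin{theorem}\label{cotangent}
Let $n,d\geq2$ and $\Omega=\Omega_{\PP^n}|_C$. For $e\geq0$ let $r_e$ be the residue of $p^e$ modulo $nd$ in the interval $(-\frac{nd}2,\frac{nd}2]$. Then $\Omega$ is periodic if and only if it is strongly semistable, and this happens exactly in the following two cases.
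\begin{enumerate}
\item[(a)] $|r_e|<\frac{nd}{n+1}$ for all $e\geq0$.
\item[(b)] $n$ is a power of $p$, $d$ divides $n+1$, and $n+1<pd$.
\end{enumerate}
In case {\rm(a)} we have $p>n$ and
$$F^{e*}\Omega\cong\shS_{r_e}\Bigl(-\frac{(n+1)(p^e-r_e)}n\Bigr)\qquad\text{for all }e\geq0.$$
The bundle $\Omega$ has a $(0,t)$-Frobenius periodicity up to a twist if and only if {\rm(a)} holds and either $r_t=1$, or $n=2$ and $r_t=-1$.
\end{theorem}

\begin{proof}
Here $\gamma=\frac1{nd}\one$ and $\sigma=\frac{n+1}{nd}<1$. By Theorem \ref{main}, periodicity and strong semistability are both equivalent to the admissibility of $p^e\gamma$ for all $e\geq0$. This vector is admissible if and only if $nd\mid(n+1)p^e$ or $|r_e|<\frac{nd}{n+1}$. The two possibilities exclude each other, because $r_e\neq0$. If the divisibility never occurs, we obtain (a). It does occur if and only if $n=p^k$ for some $k$ and $d\mid n+1$, and then it holds exactly for $e\geq k$. For $e<k$ we have $r_e=p^e$. So the condition becomes $p^{k-1}<\frac{nd}{n+1}$, which is (b).

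Assume (a). If $p\leq n$, then $|pr_e-r_{e+1}|<nd$. This gives $r_{e+1}=pr_e$ for all $e$, which is impossible. In \eqref{normalform} the entries of $\delta$ are equal and lie strictly between $0$ and $\frac1{n+1}$. Hence $I=\{0,\ldots,n\}$, $\delta=\frac{|r_e|}{nd}\one$, and $\varepsilon$ is the sign of $r_e$. Thus $\shR_I[\delta]^\varepsilon=\shS_{r_e}$, and the twist is found by comparing degrees. The last assertion follows in case (a) from Lemma \ref{distinct}. In case (b) there is no $(0,t)$-periodicity, since comparing degrees would give $n\mid(n+1)(p^t-1)$.
\end{proof}

\begin{remark}
Condition (a) holds for $p\equiv\pm1\bmod nd$, which gives the two formulas of the introduction. For $n\geq3$ the bundle $F^*\Omega$ is a twist of $\Omega$ if and only if $p\equiv1\bmod nd$, while the period is two for $p\equiv-1\bmod nd$. Every period $t$ occurs in every rank: take $p\equiv1\bmod n$ with $p>n+1$, and $d=(p^t-1)/n$. For $n=2$, case (b) is the Fermat cubic in characteristic two discussed in \cite[Remark 3.6]{BK}. When $(*)$ fails, we do not determine the strong Harder-Narasimhan filtration.
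\end{remark}

\section{A formula for the Hilbert-Kunz function}

The Hilbert-Kunz function of $R$ is $\varphi_R(e)=\length R/(X_0^{p^e},\ldots,X_n^{p^e})$. For $n=2$ the following formula is contained in \cite{BrK}, and for $p\equiv-1\bmod2d$ in \cite[Corollary 4.1]{BK}.

\begin{corollary}
In case {\rm(a)} of Theorem \ref{cotangent} we have, for all $e\geq0$,
$$\varphi_R(e)=\frac{(n+1)d^{n-1}}{2n}\,(p^{2e}-r_e^2)+|r_e|^{n+1}.$$
\end{corollary}

\begin{proof}
Choose a finite linear projection $\psi:C\to\PP^1$. For a bundle $\shG$ on $C$ write $\psi_*\shG=\bigoplus\O_{\PP^1}(-c_j)$, and let $v(\shG)$ be the variance of the numbers $c_j$. It does not change under twists. Since $\omega_C$ is a twist of $\O_C$, duality for $\psi$ gives $v(\shG^\vee)=v(\shG)$.

For $r\geq1$ consider the exact sequence
$$0\lto\bigoplus_jH^0(C,\shS_r(j))\lto R(-r)^{n+1}\lto R\lto R/(X_0^r,\ldots,X_n^r)\lto0.$$
It expresses the Hilbert series of the last module as $(1-z)^{-2}\sum\pm z^{c_j}$, where the $c_j$ belong to $\shS_r$, $\O_C(-r)^{n+1}$ and $\O_C$. This series is a polynomial. Hence $\sum\pm1=\sum\pm c_j=0$, and the length is $\frac12\sum\pm c_j^2$. We may shift all $c_j$ by a common constant so that their mean is $0$ for $\O_C$. It is then $r$ for $\O_C(-r)$ and $\frac{n+1}nr$ for $\shS_r$. We obtain
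$$\length R/(X_0^r,\ldots,X_n^r)=\frac{d^{n-1}}2\Bigl(\frac{n+1}n\,r^2+n\,v(\shS_r)-n\,v(\O_C)\Bigr).$$
By Theorem \ref{cotangent} we have $v(\shS_{p^e})=v(\shS_{|r_e|})$. For $r=|r_e|<d$ the length is $|r_e|^{n+1}$. Subtracting the two formulas gives the result.
\end{proof}

\section{Examples of a $(0,t)$-Frobenius periodicity and their monodromy}

In this section we assume case (a) of Theorem \ref{cotangent}. We remove the twist by passing to a larger Fermat curve, as in \cite[Example 5.1]{BK}.

\begin{example}
Let $t$ be the order of $p$ modulo $nd$. Let $\widetilde C$ be the curve of exponent $nd$ given by $Z_i^{nd}=\ell_i$, and let $\widetilde\Gamma$ be its Galois group over $\PP^1$. On $\widetilde C$ the bundle
$$\shG=\shE_{\one/d}\bigl(\tfrac{n+1}{nd}P_0\bigr)=\Syz(Z_0^n,\ldots,Z_n^n)(n+1)$$
has rank $n$ and trivial determinant, and \eqref{normalform} gives $F^{t*}\shG\simeq\shG$. We have $F^*\shG\cong\shG$ if $p\equiv1\bmod nd$, and also if $n=2$ and $p\equiv-1\bmod2d$.
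\end{example}

The fixed sections of $F^{t*}\shG\simeq\shG$ form an \'etale local system $\mathbb V$ of $\FF_{p^t}$-vector spaces with $\mathbb V\otimes\O_{\widetilde C}=\shG$, see \cite[Proposition 4.1.1]{KaP} and \cite{LS}. The resulting representation of $\pi_1(\widetilde C)$ over $K$ is determined by $\shG$. Since $\mathbb V$ is $\widetilde\Gamma$-equivariant, it descends over the complement of the $P_i$. So it comes from a representation $\rho$ of the tame fundamental group of $\PP^1\setminus\{P_0,\ldots,P_n\}$. This group is topologically generated by inertia generators $g_0,\ldots,g_n$ with $g_0\cdots g_n=1$ \cite[XIII, 2.12]{SGA}. We identify $\rho$ as a Jordan-Pochhammer representation by the usual rigidity argument (compare \cite{KaR}).

\begin{proposition}
There are a primitive $nd$-th root of unity $\zeta$ and a basis $v_1,\ldots,v_n$ of $K^n$ such that $\rho(g_i)=T_i$ for $1\leq i\leq n$, where
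$$T_iv_j=v_j+c_{ij}v_i,\qquad
c_{ij}=\begin{cases}\zeta^n-\zeta^{n+1}&\text{if }j<i,\\ \zeta^n-1&\text{if }j=i,\\ \zeta^{-1}-1&\text{if }j>i.\end{cases}$$
Suppose that $d\geq6$ and that either $p\equiv1\bmod nd$, or $n=2$ and $p\equiv-1\bmod2d$. Then the image of $\pi_1(\widetilde C)$ is conjugate to $SL_n(\FF_p)$.
\end{proposition}

\begin{proof}
The image of $g_i$ in $\widetilde\Gamma$ multiplies $Z_i$ by a primitive $nd$-th root of unity. These roots coincide, because $g_0\cdots g_n=1$. The eigenvalues of $\rho(g_i)$ are given by the action of the stabilizer on a fiber of $\shG$ over $P_i$, and near $P_i$ we have $\shE_{\one/d}=\O(-\frac n{nd}P_i)\oplus\O^{n-1}$. So for a suitable $\zeta$ and $\lambda=\zeta^{n+1}$, the matrices $A_0=\lambda\rho(g_0)$ and $A_i=\rho(g_i)$, $i\geq1$, satisfy
\begin{equation}\label{tuple}
A_i\text{ is conjugate to }\diag(\zeta^n,1,\ldots,1),\qquad A_0\cdots A_n=\lambda.
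\end{equation}
Note that $1$, $\zeta^n$ and $\lambda$ are distinct.

Every tuple satisfying \eqref{tuple} is irreducible. Suppose that $W$ is a proper non-zero invariant subspace. Each $A_i$ acts non-trivially on exactly one of $W$ and $K^n/W$. Since $\lambda\neq1$, on each of the two spaces the number of non-trivial $A_i$ is at least the dimension. As there are $n+1$ matrices, equality holds on one of them, say of dimension $k$. If $A_i$ is the first non-trivial factor on that space, then $\lambda A_i^{-1}$ is a product of $k-1$ pseudo-reflections there and has a non-zero fixed vector. Hence $\lambda\in\{1,\zeta^n\}$, a contradiction.

Scott's inequality \cite[Theorem 1]{Sc} states that if $g_0,\ldots,g_n$ have product $1$ and generate a group $G$ acting on a finite-dimensional space $M$, then
$$\sum_i\operatorname{codim}M^{g_i}\geq\operatorname{codim}M^G+\operatorname{codim}(M^*)^G.$$
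Let $M$ be the space of linear maps between two tuples satisfying \eqref{tuple}. The left side is $(n+1)(2n-2)<2n^2$. So there is a non-zero intertwiner in one direction, and the two tuples are conjugate.

It remains to check that the $T_i$ give such a tuple. Let $x=\sum x_jv_j$ with $\sum x_j=0$, and apply $T_n,\ldots,T_1$ in turn. If the coordinates with $j>i$ have already been multiplied by $\lambda$, then $T_i$ replaces $x_i$ by $\lambda x_i+(\zeta^n-\lambda)\sum_jx_j=\lambda x_i$. Hence $T_0=\lambda(T_1\cdots T_n)^{-1}$ fixes a hyperplane. Its determinant is $\zeta^n$, and the first assertion follows.

For the second assertion put $G=\langle T_1,\ldots,T_n\rangle$. The image of $\pi_1(\widetilde C)$ contains $[G,G]$, since $\widetilde\Gamma$ is abelian. It is conjugate to a subgroup of $SL_n(\FF_p)$, since $F^*\shG\cong\shG$ and $\det\shG$ is trivial. So it suffices to find a conjugate of $SL_n(\FF_p)$ in $[G,G]$. For $i\neq j$ we have $c_{ij}\neq0$ and
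$$c_{ii}c_{jj}-c_{ij}c_{ji}=(\zeta^{n+1}-1)(\zeta^{n-1}-1)\neq0.$$
Thus $\langle T_i,T_j\rangle$ acts irreducibly on $W_{ij}=\langle v_i,v_j\rangle$ and trivially on a complement. By Dickson's theorem \cite[II.8.27]{Hu}, a finite subgroup of $PGL_2(\overline{\FF}_p)$ without a fixed point on $\PP^1$ is dihedral, $A_4$, $S_4$, $A_5$, or conjugate to some $PSL_2(\FF_{p^k})$ or $PGL_2(\FF_{p^k})$. Our group is generated by elements of projective order $d\geq6$, so only the last two cases are possible. Its commutator subgroup therefore contains a conjugate of $SL_2(\FF_p)$. This settles $n=2$.

For $n\geq3$ we have $\zeta\in\FF_p$, and we work over $\FF_p$. The normal subgroup $G_0$ generated by the transvections in $G$ contains all the groups $SL(W_{ij})$. A non-zero $G_0$-invariant subspace contains a vector moved by some $T_i$, and then it contains $W_{ij}$ for every $j\neq i$. So $G_0$ is irreducible. By McLaughlin \cite{McL}, an irreducible subgroup of $SL_n(\FF_p)$, $p$ odd, generated by transvections is $SL_n(\FF_p)$ or a symplectic group $Sp_n(\FF_p)$. The latter is impossible: $T_1$ normalizes $G_0$, and its eigenvalues $\zeta^n,1,\ldots,1$ are not those of a symplectic similitude. Hence $[G,G]\supset[G_0,G_0]=SL_n(\FF_p)$.
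\end{proof}

\end{document}
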